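# On the Reeds–Shepp Problem in Dimensions Three and Higher

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies curves in $\mathbb R^n$, $n\ge3$, that have curvature at most one and may reverse their direction of travel. In the plane, Reeds and Shepp showed that a shortest such curve can be built from circular arcs and straight segments with at most two cusps. We prove the counterpart of their theorem in every higher dimension. If the end headings and the displacement are coplanar, a planar Reeds–Shepp path remains shortest. Otherwise every shortest path is a subsegment of either C|CSC|C, twisted about its straight segment, or H|H|H|H, where H is a helicoidal arc and a bar is a cusp. Thus three cusps always suffice. We also show that the third cusp is necessary on an open set of boundary conditions. Finally, we deduce descriptions of the reachability set and of the position reachability set.

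## 1 Introduction

Planar reachability under a curvature bound rests on two theorems. Dubins (1957) found the shortest paths of a vehicle that moves only forward. Reeds and Shepp (1990) did the same for a vehicle that may also reverse. (Throughout, C denotes an arc of a unit circle and S a straight segment. A bar denotes a cusp, and a subscript the length of an arc.)

Both results were later derived from the Pontryagin Maximum Principle (PMP) by Sussmann and Tang (1991) and Boissonnat et al. (1994). They led to the reachability sets of Cockayne and Hall (1975) and Souères et al. (1994), and to the synthesis of Souères and Laumond (1996).

The first theorem has been carried into space. Sussmann (1995) showed that a third kind of piece appears in $\mathbb R^3$, the helicoidal arc H. Mittenhuber (1998) showed that higher dimensions add nothing new. Bae et al. (2024) used Sussmann's extremals to describe the boundary of the reachability set, and proved that the position reachability set is a solid of revolution.

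We know of no spatial counterpart of the second theorem. The closest work, by Duits et al. (2016, 2018), treats spatial curves with cusps but replaces the curvature bound by a sub-Riemannian or Finslerian cost. The PMP alone does not settle the problem, because its extremals have arbitrarily many cusps.

This paper makes three contributions. First, we determine a sufficient family of shortest paths in every dimension $n\ge3$. Its members have at most three cusps, and leaving the plane never helps when the boundary conditions are planar. Second, we prove that the bound of two cusps fails in space: a third is needed for every angle between the end headings in $(120^\circ,180^\circ)$, at suitable displacements. Last, we derive the spatial reachability sets' relation to the planar ones.

Our use of the PMP follows Sussmann (1995), and the relaxation of the speed follows Sussmann and Tang (1991). The symmetry in Lemma 2 is the spatial form of one used by Reeds and Shepp (1990), and by Moiseev and Sachkov (2010) to locate Maxwell points in the planar sub-Riemannian problem.

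## 2 Preliminary

### 2.1 Definitions and preliminary theorems

**Definition 1.** A *path* of length $t_f$ in $\mathbb R^n$ is a triple $(x,y,u)$ on $[0,t_f]$, with $x,y$ Lipschitz and $u$ measurable, such that
$$\dot x=uy,\qquad |u|\le1,\qquad |y|=1,\qquad |\dot y|\le1 .$$
It is *regular* if $u$ is piecewise constant with values $\pm1$. Its *cusps* are then the switching times of $u$ in $(0,t_f)$.

For a regular path, $x$ is a unit-speed curve with curvature at most one between cusps. Allowing $|u|<1$ is only a device, since we will exhibit regular minimizers.

The boundary conditions are $a=y(0)$, $b=y(t_f)$ and $\Delta=x(t_f)-x(0)$. The least length of a path satisfying them is denoted by $d_n(a,b,\Delta)$. It is attained by Filippov's theorem, and it is finite and continuous by the Chow–Rashevskii theorem (see Agrachev and Sachkov, 2004). Shortest paths are preserved by restriction, by isometries, by $(y,u)\mapsto(-y,-u)$, and by the time reversal $(x(-t),y(-t),-u(-t))$.

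For $t_0<t_1$ we write
$$F(t_0,t_1)=\langle x(t_1)-x(t_0),\,y(t_0)+y(t_1)\rangle .$$

If $u\equiv0$ on a shortest path, then $y$ is a great-circle arc and the path is planar. For all other shortest paths the PMP reads as follows.

**Lemma 1.** *A shortest path with $u\not\equiv0$ admits a constant $\lambda\in\mathbb R^n$ and a Lipschitz function $\mu(t)\perp y(t)$ such that, with $\rho=|\mu|$ and $W=y\wedge\mu$,*
$$\rho=1-|\langle\lambda,y\rangle|,\qquad \mu=\rho\dot y,\qquad u\langle\lambda,y\rangle=|\langle\lambda,y\rangle|,\qquad \dot W=u\,\lambda\wedge y \tag{1}$$
*almost everywhere. If the path is shortest among those ending on a submanifold of $\mathbb R^n\times\mathbb S^{n-1}$, then $(\lambda,\mu(t_f))$ can be chosen normal to that submanifold.*

*Proof.* Write $\dot y=\Omega y$, with $\Omega$ skew-symmetric of operator norm at most one. The given path is generated by $\Omega=\dot yy^T-y\dot y^T$. The PMP gives $\dot\lambda=0$ and $\dot{\tilde\mu}=-u\lambda+\Omega\tilde\mu$. Let $\mu$ be the part of $\tilde\mu$ orthogonal to $y$, so that $(\lambda,\mu)\ne0$.

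The maximum condition gives the second and third equations in (1). Hence $\Omega y\wedge\mu=y\wedge\Omega\mu=0$, which gives the fourth. The Hamiltonian $|\langle\lambda,y\rangle|+|\mu|$ is constant. If it vanished, then $\mu=0$, $0\neq\lambda\perp y$ and $u\,\lambda\wedge y=0$, so $u\equiv0$. We may therefore scale it to one. The last assertion is the transversality condition. ∎

We call $(\lambda,\mu)$ a *lift*. Where $\rho>0$ we have $|\dot y|=1$, and (1) gives
$$\frac{d}{dt}(\rho\dot y)+(2\rho-1)y=-u\lambda . \tag{2}$$

### 2.2 Reeds–Shepp problem in dimension 2

**Theorem 1** (Reeds and Shepp, 1990; Sussmann and Tang, 1991). *For $n=2$, the value $d_2$ is attained by a regular path with at most two cusps. It consists of at most five pieces C or S and belongs to an explicit finite list of families.*

We call these the *Reeds–Shepp paths*. If $a,b,\Delta\in\mathbb R^n$ are linearly dependent, $d_2(a,b,\Delta)$ means the planar distance in any plane containing them.

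### 2.3 Two classes of spatial paths

**Definition 2.** A path is *twisted*, with unit axis $\lambda$, if $u=\operatorname{sgn}\langle\lambda,y\rangle$ and $y$ moves in three stages.

1. It runs at unit speed along a great circle, through an angle $\gamma_1\in(0,\pi)$, to $\lambda$ or $-\lambda$.
2. It rests there for a time $L\ge0$.
3. It runs at unit speed along a different great circle, through an angle $\gamma_2\in(0,\pi)$.

A twisted path is a subsegment of $\mathrm C|\mathrm C_{\pi/2}\mathrm S\mathrm C_{\pi/2}|\mathrm C$ whose two halves lie in different planes. It has at most two cusps.

For the second class, identify $\mathbb R^3$ with $\mathbb C\times\mathbb R$ and write
$$y=(re^{i\theta},\zeta),\qquad r=\cos\phi,\qquad \zeta=\sin\phi,\qquad q=\tan\phi .$$
We call $\theta$ the azimuth and $\phi$ the latitude.

**Definition 3.** Let $k>0$, $0<c<1$ and $\rho=1-k|\zeta|$. The *helicoidal chain* with axis $\lambda=ke_3$ is the path given by
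$$\dot\phi^2=1-\frac{c^2}{(\rho r)^2},\qquad \dot\theta=\frac{c}{\rho r^2},\qquad u=\operatorname{sgn}\phi, \tag{3}$$
where $\phi$ oscillates between the two simple zeros, nearest to $0$, of the right-hand side of the first equation. Isometric images are also called chains.

The *arches* between consecutive cusps are congruent helicoidal arcs in the sense of Sussmann (1995). Let $p$ be the duration of an arch and $\Theta$ the azimuth it sweeps. We normalize so that the cusps are at $t\in p\mathbb Z$, with $\theta(0)=0$ and $u=1$ on $(0,p)$. Then $\phi$ and $\theta$ are odd, $\phi(p-t)=\phi(t)$, and $\theta(p-t)=\Theta-\theta(t)$. Consequently,
$$F(p-t_1,p-t_0)=F(t_0,t_1),\qquad F(t_0+p,t_1+p)=-F(t_0,t_1). \tag{4}$$

Let primes denote $d/d\theta$. Equation (3) gives $\dot\zeta^2=r^2-c^2/\rho^2$ and $q'^2+q^2+1=\rho^2/c^2$. Differentiating these yields
$$\ddot\zeta+\zeta=-\frac{kc^2u}{\rho^3},\qquad k\,u\,r\,dt=-c\,(q''+q)\,d\theta. \tag{5}$$

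We will use three properties of chains.

* **(H1)** The speed $|\dot\phi|$ decreases as $|\phi|$ increases. This is immediate from (3).
* **(H2)** We have $p<\pi$ and $\Theta<\pi$, and $q/\sin\theta$ decreases on $(0,\Theta)$. Indeed, by (5) the function $q'\sin\theta-q\cos\theta$ is negative on $(0,\min(\Theta,\pi)]$. If $\Theta\ge\pi$, its value at $\pi$ would be $q(\pi)\ge0$. The same argument applies to $\zeta(t)$.
* **(H3)** Let $\omega=\pi/\Theta$. Then $\phi$ is a strictly increasing odd function of $\sin\omega\theta$, and $q'$ is a strictly increasing odd function of $\cos\omega\theta$. This follows from the symmetries and from $q''<0$ on $(0,\Theta)$.

## 3 Main results

### 3.1 Connection with time reversal

In this subsection we classify the extremals that can be shortest, and obtain a further necessary condition from a symmetry.

**Lemma 2.** *If $F(t_0,t_1)=0$, there is an orthogonal map $R$ such that*
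$$\tilde y(t)=Ry(t_0+t_1-t),\qquad \tilde u(t)=-u(t_0+t_1-t)$$
*define a path on $[t_0,t_1]$ with the same end states as the original.*

*Proof.* Let $R$ be $1$ on the span of $y(t_0)+y(t_1)$ and $-1$ on its orthogonal complement. It exchanges $y(t_0)$ and $y(t_1)$. The new displacement is $-R(x(t_1)-x(t_0))$, which equals the old one because $F(t_0,t_1)=0$. ∎

We call this path the *twin*. Replacing part of a shortest path by its twin gives another shortest path.

**Proposition 1.** *Let a shortest path with $u\not\equiv0$ have a lift $(\lambda,\mu)$. Then it is planar, or twisted with axis $\lambda$, or a subsegment of a helicoidal chain with axis $\lambda$.*

*Proof.* Let $k=|\lambda|$. By (1), the trivector $\lambda\wedge W$ is constant.

*Case A: $\lambda\wedge W\ne0$.* The vectors $\lambda,y,\mu$ span a fixed three-dimensional space, and $\rho>0$. Choose coordinates in this space with $\lambda=ke_3$ and $c=\rho r^2\dot\theta>0$. This number is the third component of $W=\rho\,y\times\dot y$, so it is constant. Together with $|\dot y|=1$, this gives the first two equations of (3), and $c\le1$.

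Moreover, $W=c\,(-(q+iq')e^{i\theta},1)$. Hence the last equation of (1) is the second equation of (5). If $c=1$, then $q\equiv0$ and so $u\equiv0$, which is excluded. Thus $c<1$, the zeros of $\phi$ are simple, and $u=\operatorname{sgn}\phi$. By (5), $\phi$ cannot rest at a turning point. The path therefore lies on a chain.

*Case B: $\lambda=0$.* Here $W$ is constant and nonzero, so the path is planar.

In the remaining cases $\lambda\neq0$ and $\lambda\wedge W=0$. On each component of $\{\rho>0\}$, $\dot W$ is then a multiple of $W$. Hence $y$ moves there at unit speed, without reversing, on a great circle through $\pm\lambda/k$.

*Case C: $k\ne1$.* If $k<1$, then $\rho>0$ everywhere and the path is planar.

If $k>1$, the component $y^\perp$ of $y$ orthogonal to $\lambda$ never vanishes. On $\{\rho=0\}$ we have $W=0$ and $|u|=1$, so $\dot W\neq0$ almost everywhere on this set. It is therefore a null set. The Lipschitz function $y^\perp/|y^\perp|$ is locally constant off it, and so is constant. Thus the path lies in a plane parallel to $\lambda$.

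*Case D: $k=1$.* On $\{\rho=0\}$ we have $y=\pm\lambda$ and $\dot x=\lambda$. A component of $\{\rho>0\}$ either contains an end of $[0,t_f]$ and has length less than $\pi$, or is a *half-turn* from one of $\pm\lambda$ to the other. If there is at most one component, the path is planar. If there are several and none is a half-turn, it is planar or twisted. It remains to exclude a half-turn accompanied by another component.

A half-turn has displacement $2\lambda$, so it can be rotated about $\lambda$ without changing its end states. A straight segment can also be moved from one end of it to the other. By these operations we obtain a shortest path in which the half-turn continues a neighbouring component along the same great circle. Up to symmetries, this path contains the piece
$$y=e^{it},\qquad u=\operatorname{sgn}\cos t,\qquad -\varepsilon\le t\le\pi,$$
for some small $\varepsilon>0$.

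Replace the part on $[-\varepsilon,\pi-\varepsilon]$ by its twin, for which $R=-I$. The new piece is shortest. Its heading first covers a semicircle, with a cusp at $t=\pi/2-2\varepsilon$, and then reverses its rotation at $t=\pi-\varepsilon$.

Take a lift $(\tilde\lambda,\tilde\mu)$ of the new piece. At the reversal $\tilde\mu=0$, so $\tilde\lambda\wedge\tilde W=0$ and $|\tilde\lambda|\ge1$. If $|\tilde\lambda|>1$, Case C would place $\tilde\lambda$ in the plane of the semicircle, and $|\langle\tilde\lambda,y\rangle|$ would exceed one somewhere on it. Hence $|\tilde\lambda|=1$, and the semicircle ends at $\pm\tilde\lambda$. Its only cusp must then be at its midpoint $t=\pi/2-\varepsilon$, a contradiction. ∎

**Lemma 3.** *Let a subsegment of a helicoidal chain be shortest. Let $[t_0,t_1]$ be a subinterval of its domain whose midpoint $m$ is not a cusp. Then*
$$u(m)F(t_0,t_1)\ge0,$$
*and the inequality is strict if the subinterval is proper.*

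*Proof.* For small $h$ we have $F(m-h,m+h)=4hu(m)+o(h)$. It therefore suffices to show that $F(t_0,t_1)\neq0$ when the subinterval is proper.

Suppose that $F(t_0,t_1)=0$, and insert the twin. The new path is shortest and agrees with the old one on an interval without cusps. There $y$ is not a great-circle arc, so by Proposition 1 the new path also lies on a chain. Let $\tilde\lambda,\tilde\rho$ belong to its lift.

The component of (2) orthogonal to $y$ and $\dot y$ gives $|\ddot y+y|=kc/\rho^2$. Hence $\tilde\rho=\kappa\rho$ on the common interval, for a constant $\kappa$. Subtracting the two versions of (2) gives
$$(\kappa-1)y=-u(\tilde\lambda-\kappa\lambda).$$
Since $y$ is not constant, $\kappa=1$ and $\tilde\lambda=\lambda$.

Equation (2) is smooth between cusps, and the zeros of $\langle\lambda,y\rangle$ are simple. The two paths therefore coincide everywhere. It follows that $u(t)=-u(2m-t)$ near $m$, so $m$ is a cusp, contrary to assumption. ∎

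### 3.2 Shortest paths in dimensions three and higher

#### 3.2.1 A sufficient family

**Theorem 2.** *Let $n\ge3$.*

1. *If $a,b,\Delta$ are linearly dependent, then $d_n(a,b,\Delta)=d_2(a,b,\Delta)$. Thus a planar Reeds–Shepp path is shortest in $\mathbb R^n$.*
2. *If $a,b,\Delta$ are linearly independent, every shortest path is regular and lies in a translate of their span. It is either twisted or a subsegment of a helicoidal chain.*
3. *A helicoidal path in item 2 has at most three cusps, has length less than $4\pi$, and sweeps an azimuth less than $\pi$. If it has three cusps, then $\Theta>\pi/3$.*

*In particular, any two states are joined by a regular shortest path with at most three cusps.*

*Proof.* Parts 1–3 concern a shortest path that lies on a chain. By (4), in applying Lemma 3 we may shift time by multiples of $p$ and reflect it about $p/2$. Part 4 completes the proof.

**Part 1. There are at most three cusps.**

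Let $M=\int_0^p r\cos(\theta-\Theta/2)\,dt$. The arch $[jp,(j+1)p]$ has horizontal displacement $(-1)^jMe^{i(j+1/2)\Theta}$, and $y(jp)=(e^{ij\Theta},0)$. Since $\cos\frac{3\Theta}2=(2\cos\Theta-1)\cos\frac\Theta2$, we obtain
$$F(0,p)=2M\cos\tfrac\Theta2,$$
$$F(-p,2p)=2M(1-2\cos\Theta)\cos\tfrac{3\Theta}2=-(1-2\cos\Theta)^2F(0,p).$$
Suppose that $-p,0,p,2p$ were all cusps of the path. Both intervals would be proper, with midpoint $p/2$. Lemma 3 would make both values positive, which is impossible.

So there are at most three cusps. By (H2), the length is less than $4\pi$.

**Part 2. Three cusps require $\Theta>\pi/3$.**

Suppose that $-p,0,p$ are cusps and $\Theta\le\pi/3$. The displacement over $[-p,p]$ is $(2iM\sin\frac\Theta2,\,h)$ with $h>0$. Hence $F(-p,p)=0$.

We have $\dot y(p)=(ice^{i\Theta},-\sqrt{1-c^2})$, and $u=-1$ just after $p$. The right derivative of $F(-p,\cdot)$ at $p$ is therefore
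$$-2\cos^2\Theta+2cM\sin\tfrac\Theta2\cos\Theta-h\sqrt{1-c^2}.$$
By (3),
$$cM=\int_0^\Theta\rho r^3\cos(\theta-\tfrac\Theta2)\,d\theta\le2\sin\tfrac\Theta2 .$$
So the derivative is strictly less than $2\cos\Theta\,(1-2\cos\Theta)\le0$. Thus $F(-p,p+\varepsilon)<0$ for small $\varepsilon>0$, although $u(\varepsilon/2)=1$. This contradicts Lemma 3.

**Part 3. The azimuth swept is at most $\pi$, with equality only if $b=-a$.**

If $\Theta\le\pi/3$, Part 2 allows at most three arches, so the azimuth is at most $3\Theta\le\pi$. Equality requires three full arches with $\Theta=\pi/3$, and then $b=-a$.

Now let $\Theta>\pi/3$, so that $1<\omega<3$. It suffices to prove that every subsegment sweeping exactly $\pi$ is centred at a cusp. Such a subsegment has opposite end headings, and a path sweeping more than $\pi$ would contain some that are not so centred.

Suppose that a subsegment has azimuth range $[\theta_-,\theta_+]=[m-\frac\pi2,m+\frac\pi2]$ with $m\notin\Theta\mathbb Z$. We may assume $0<m\le\Theta/2$. Since $\theta$ is odd about every cusp, the time midpoint lies in $(0,p)$, where $u=1$. We will show that $F<0$ on this subsegment, contradicting Lemma 3.

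Let subscripts $\pm$ denote values at its ends, and put
$$\tau=\frac{\zeta_+-\zeta_-}{r_++r_-}=\tan\frac{\phi_+-\phi_-}2,\qquad \xi=\int u\,r\cos(\theta_+-\theta)\,dt .$$
By (5), $\xi=-\frac ck(q'_-+q'_+)$. The sum of the end headings is $((r_+-r_-)e^{i\theta_+},\,\zeta_-+\zeta_+)$, and $r_+-r_-=-\tau(\zeta_-+\zeta_+)$. Therefore
$$F=(\zeta_-+\zeta_+)\,I,\qquad I=\int|\zeta|\,dt-\tau\xi=\int u\big(\zeta-\tau r\cos(\theta_+-\theta)\big)\,dt. \tag{6}$$

By (H3) and the sum-to-product formulas, the signs are as follows.

* The sum $\zeta_-+\zeta_+$ has the sign of $\sin(\omega m)\cos\frac{\omega\pi}2$, so it is negative.
* The number $\xi$ has the sign of $-\cos(\omega m)\cos\frac{\omega\pi}2$, so it is nonnegative.
* The number $\tau$ has the sign of $\cos(\omega m)\sin\frac{\omega\pi}2$.

It remains to prove $I>0$. This is clear if $\tau\le0$, so let $\tau>0$. Then $\omega<2$, that is, $\Theta>\pi/2$. Put
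$$\theta_1=-\theta_-\in(0,\tfrac\pi2),\qquad \phi_1=\phi(\theta_1)=-\phi_-,\qquad \bar\phi=\tfrac12(\phi_1+\phi_+).$$
Then $\theta_+=\pi-\theta_1$, $\tau=\tan\bar\phi$ and $|\phi_+|<\phi_1$. We split the last integral in (6) into three ranges.

*(i) $|\theta|\le\theta_1$.* The values of the integrand at $\theta>0$ and at $-\theta$ add up to $2r(q-\tau\sin\theta_1\sin\theta)$. By (H2),
$$q\ge\frac{\tan\phi_1}{\sin\theta_1}\sin\theta>\tau\sin\theta .$$
This range therefore contributes a positive amount.

*(ii) $\theta_1\le\theta\le\min(\theta_+,\Theta)$.* Here the integrand is at least $\zeta-\tau r=\sin(\phi-\bar\phi)/\cos\bar\phi$. The latitude first stays at or above $\phi_1$, possibly for no time, and this stretch contributes a nonnegative amount. It then descends from $\phi_1$ to $\phi_0=\max(\phi_+,0)$. The descent contributes at least
$$\frac1{\cos\bar\phi}\int_{\phi_0}^{\phi_1}\frac{\sin(\phi-\bar\phi)}{|\dot\phi|}\,d\phi .$$
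By (H1), this does not increase if $|\dot\phi|$ is replaced by its value at $\bar\phi$. The result is nonnegative because $\phi_0\le\bar\phi\le\frac12(\phi_0+\phi_1)$.

*(iii) $\Theta\le\theta\le\theta_+$, if this range is nonempty.* Here $u=-1$ and $\theta_+-\theta<\pi/2$. The integrand $|\zeta|+\tau r\cos(\theta_+-\theta)$ is nonnegative.

Hence $I>0$ and $F<0$, as required.

**Part 4. Linear independence, and conclusion.**

Consider first a subsegment of a chain sweeping an azimuth less than $\pi$. Suppose that a unit vector $e$ in its three-dimensional space is orthogonal to $a,b,\Delta$. Let $f=\langle e,y\rangle/r$, and let $\beta$ be the third coordinate of $e$. Then $f$ vanishes at both ends, and $f''+f=\beta(q''+q)$. By (5),
$$0=\beta\langle e,\Delta\rangle=\beta\int f\,u\,r\,dt=-\frac ck\int f(f''+f)\,d\theta=\frac ck\int(f'^2-f^2)\,d\theta .$$
The interval is shorter than $\pi$, so Wirtinger's inequality gives $f\equiv0$. Then $y$ lies on a great circle, which is false. Hence $a,b,\Delta$ are independent.

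Consider next a twisted path, and assume by symmetry that $y$ rests at $\lambda$. Write
$$a=\lambda\cos\gamma_1+v_1\sin\gamma_1,\qquad b=\lambda\cos\gamma_2+v_2\sin\gamma_2,$$
with independent unit vectors $v_1,v_2\perp\lambda$. The $j$th curved part has displacement $A_j\lambda+B_jv_j$, where $A_j=\int_0^{\gamma_j}|\cos s|\,ds$ and $B_j=1-|\cos\gamma_j|$. Therefore
$$\Delta-\frac{B_1}{\sin\gamma_1}a-\frac{B_2}{\sin\gamma_2}b=(L+g_1+g_2)\lambda,\qquad g_j=A_j-B_j\cot\gamma_j .$$
If $\gamma_j\le\pi/2$, then $g_j=\tan(\gamma_j/2)>0$. Otherwise $g_j\ge A_j>0$. Since $\lambda,a,b$ are independent, so are $a,b,\Delta$.

If the boundary conditions are independent, no path satisfying them is planar, and $b\ne-a$. Proposition 1 and Parts 1–3 then give items 2 and 3.

If they are dependent and $b\neq-a$, Part 3 and the two preceding computations exclude twisted and helicoidal minimizers. Every shortest path is then planar, so $d_n=d_2$. The case $b=-a$ follows by continuity of $d_n$ and $d_2$. ∎

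#### 3.2.2 Necessity of the third cusp

**Theorem 3.** *Let $n\ge3$, and let the angle between $a$ and $b$ lie in $(2\pi/3,\pi)$. Then there is a displacement $\Delta$ for which every shortest path has exactly three cusps. The same holds for all boundary conditions sufficiently close to $(a,b,\Delta)$.*

*Proof.* Write $a=(e^{-i\alpha},0)$ and $b=(e^{i\alpha},0)$, with $\pi/3<\alpha<\pi/2$. We will take $\Delta=(iY,Z)$ with $Z>0$ small, and compare lengths at order $Z^2$.

**Part 1. The limiting problem.**

Let $G$ be the Dirichlet Green operator of $-f''-f$ on $[-\alpha,\alpha]$. It is positive definite, and its kernel
$$G(s,s')=\frac{\sin(\alpha+\min(s,s'))\,\sin(\alpha-\max(s,s'))}{\sin2\alpha}$$
satisfies $G(0,0)=\frac12\tan\alpha$. Put $J(v)=\int vGv$, and call $\int v(\theta)e^{i\theta}d\theta$ the *moment* of $v$.

Let $v_{\varepsilon_1,\delta,\varepsilon_2}$ take the values $1,-1,1,-1$ on the four intervals separated by $-\alpha+\varepsilon_1$, $\delta$ and $\alpha-\varepsilon_2$. Up to second-order terms, its moment is
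$$2i(1-\cos\alpha)+2\varepsilon_1e^{-i\alpha}-2\delta-2\varepsilon_2e^{i\alpha}. \tag{7}$$

For $v_0=\operatorname{sgn}\theta$, the function $Gv_0$ is odd and equals $\cos(\theta-\frac\alpha2)/\cos\frac\alpha2-1$ on $[0,\alpha]$. It vanishes at $0$ and $\pm\alpha$, with slopes of absolute value $\sigma=\tan\frac\alpha2$. Hence, up to third-order terms,
$$J(v_{\varepsilon_1,\delta,\varepsilon_2})=J(v_0)-2\sigma(\varepsilon_1^2+\delta^2+\varepsilon_2^2)+2\delta^2\tan\alpha. \tag{8}$$

Let $v_3=v_{\varepsilon,0,\varepsilon}$. It is odd, so its moment is $iY$ for some real $Y$. By (7) and the implicit function theorem, some $v_2=v_{0,\delta,\varepsilon_2}$ has the same moment, with
$$\varepsilon_2=2\varepsilon+O(\varepsilon^2),\qquad \delta=-2\varepsilon\cos\alpha+O(\varepsilon^2).$$
Using $\sin\alpha=\sigma(1+\cos\alpha)$ in (8), we find
$$J(v_3)-J(v_2)=4\sigma(1-2\cos\alpha)\varepsilon^2+O(\varepsilon^3).$$
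Fix $\varepsilon>0$ so small that $J(v_3)>J(v_2)$.

A function with values $\pm1$ and at most two switches has the form $\pm(1-2\cdot\mathbf 1_{[s_1,s_2]})$. If its moment is $iY$, then the sign determines the nonzero number
$$\int_{s_1}^{s_2}e^{i\theta}d\theta=2\sin\tfrac{s_2-s_1}2\,e^{i(s_1+s_2)/2},$$
and hence the interval. So the only such functions are $v_2(\theta)$ and $-v_2(-\theta)$. They have the same value of $J$.

**Part 2. A path with three cusps.**

Let $y$ run at unit speed from $a$ to $b$ along the graph $\phi=\eta\,Gv_3(\theta)$, and let $u=v_{s,0,s}(\theta)$. By symmetry, the displacement has the form $(i\tilde Y,\tilde Z)$.

The map $(s,\eta)\mapsto(\tilde Y,\tilde Z)$ is $C^1$ and sends $(\varepsilon,0)$ to $(Y,0)$. Its Jacobian there is diagonal, with entries $-4\sin(\alpha-\varepsilon)$ and $J(v_3)$. We can therefore reach $(iY,Z)$ with $\eta=Z/J(v_3)+o(Z)$. The length of this path is $\int(\cos^2\phi+\phi'^2)^{1/2}d\theta$, which gives
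$$d_n(a,b,\Delta)\le2\alpha+\frac{Z^2}{2J(v_3)}+o(Z^2). \tag{9}$$

**Part 3. Two cusps do not suffice.**

Suppose that, along a sequence $Z\to0$, there are shortest paths with at most two cusps. By Theorem 2 they are regular and lie in $\mathbb R^3$. By (9) their lengths $T$ tend to $2\alpha<\pi$. Hence $y(t)$ converges uniformly to $(e^{i(t-\alpha)},0)$.

Let $E=\int_0^T(\dot\phi^2-\phi^2)\,dt$. By Wirtinger's inequality, $E$ is comparable to $\int\dot\phi^2$. From $|\dot y|\le1$ we get $\dot\theta\le\sec\phi-\dot\phi^2/2$, and integration gives
$$T-2\alpha\ge\big(\tfrac12-o(1)\big)E .$$
Thus $E=O(Z^2)$ and $\phi=O(Z)$ uniformly. It follows that $Z=\int u\sin\phi\,dt=\int u\phi\,dt+O(Z^3)$.

Along a subsequence the switching times converge. The limit control has at most two switches and moment $iY$, so its value of $J$ is $J(v_2)$. The Cauchy–Schwarz inequality for the quadratic form $E$ gives $(\int u\phi)^2\le(J(v_2)+o(1))E$. Therefore
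$$T\ge2\alpha+\frac{Z^2}{2J(v_2)}-o(Z^2).$$
This contradicts (9), because $J(v_3)>J(v_2)$.

So for small $Z>0$, no shortest path has at most two cusps. The boundary conditions that admit a regular shortest path with at most two cusps form a closed set, by the Arzelà–Ascoli theorem and the continuity of $d_n$. On its open complement, Theorem 2 shows that every shortest path has exactly three cusps. ∎

### 3.3 Reachability of curves with cusps

Fix the initial state $(0,a)$. The reachability set at time $t_f$ is
$$\mathcal G_n(t_f)=\{(\Delta,b):d_n(a,b,\Delta)\le t_f\}.$$
Its projection onto the first factor is the position reachability set.

#### 3.3.1 Description of the reachability set

**Theorem 4.** *Let $n\ge3$.*

1. *Every boundary point of $\mathcal G_n(t_f)$ is reached by a path of length $t_f$ that is a Reeds–Shepp path, a twisted path, or a helicoidal path as in item 3 of Theorem 2. The last class is not needed when $t_f\ge4\pi$.*
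2. *Let $b\ne\pm a$, and write $\Delta=\Delta_\parallel+\Delta_\perp$ relative to the plane spanned by $a$ and $b$. Then $d_n(a,b,\Delta)$ is a strictly increasing function of $|\Delta_\perp|$, equal to $d_2(a,b,\Delta_\parallel)$ when $\Delta_\perp=0$.*

*In particular, at a fixed heading $b\neq\pm a$, the planar reachability set is both the section of the spatial one by that plane and its orthogonal projection onto it.*

*Proof.* By continuity, $d_n=t_f$ at boundary points. Item 1 thus follows from Theorem 2.

For item 2, orthogonal invariance shows that $d_n$ depends on $\Delta_\perp$ only through its norm. Fix a unit vector $e\perp a,b$, and let $g(s)=d_n(a,b,\Delta_\parallel+se)$. The value $g(0)$ is given by Theorem 2.

Suppose that $g(s_2)\le g(s_1)$ for some $0\le s_1<s_2$. Since $g$ is continuous and $g(s)\ge s$, its minimum over $[s_1,\infty)$ is attained at some $s_*>s_1$. By transversality, the corresponding shortest path has a lift with $\lambda\perp e$.

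This path is twisted or helicoidal, and its axis $\lambda$ lies in the span of $a,b,e$. Hence $\lambda$ lies in the span of $a$ and $b$. This is impossible for a twisted path. It is also impossible for a helicoidal one, because the azimuth swept lies in $(0,\pi)$. ∎

#### 3.3.2 Position reachability set

**Theorem 5.** *The position reachability set in $\mathbb R^n$ is obtained by rotating the planar position reachability set about the line spanned by $a$.*

*Proof.* The rotated set is clearly reachable. Conversely, let $\Delta\ne0$ be reachable, and take a shortest path to $\Delta$ with free final heading. By Lemma 1 it has a lift with $\rho(t_f)=0$. Twisted and helicoidal paths have $\rho(t_f)>0$. By Proposition 1 the path is therefore planar, and its plane contains the line spanned by $a$. ∎

The planar set was determined by Souères et al. (1994), so Theorem 5 determines the spatial one completely.

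**Remark.** Like the theorems of Dubins, Reeds–Shepp and Sussmann, Theorem 2 gives a sufficient family. It does not say that every member is shortest. Up to isometry, each of the two spatial classes depends on four parameters, as do the boundary conditions. Lemma 3 is a further necessary condition for helicoidal paths. We have not proved that it is sufficient, and the exact time at which a chain stops being shortest remains open.

## 4 Conclusion

We have extended the Reeds–Shepp theorem to every dimension $n\ge3$. Planar boundary conditions retain their planar solutions, and all others are solved by twisted or helicoidal paths in a three-dimensional subspace. The sharp bound on the number of cusps rises from two in the plane to three in all higher dimensions. These results describe the boundary of the reachability set and determine the position reachability set.
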